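\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{ques}{Question}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Containing and finding a given tree in a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study for which constants $c$ a given large tree $T$ appears in $\GG(n,c/n)$, and how many adjacency queries are needed to find it. Let $q_c(T)$ be the least probability, over all branches of $T$, that the branch embeds at the root of a Poisson Galton--Watson tree of mean $c$.

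We prove that for every $c'>c$, with high probability $\GG(n,c'/n)$ contains all trees with up to $\delta n$ vertices for which $q_c(T)$ is bounded away from zero. Each of them can be found with $O(|T|/p)$ queries, where $p=c'/n$, which is optimal up to the constant. We also locate the threshold of every bounded degree tree with $n^{o(1)}$ vertices: up to $o(1)$, it is the value of $c$ at which $q_c(T)=1/n$.
\end{abstract}

\section{Introduction}

Let $T$ be a large tree. For which constants $c$ does the random graph $G\sim\GG(n,p)$, $p=c/n$, contain $T$ with high probability (whp)? When it does, how many pairs of vertices must an adaptive algorithm test for adjacency in order to find a copy?

For paths both questions are well understood. Ajtai, Koml\'os and Szemer\'edi \cite{AKS81} proved that paths of linear length appear as soon as $c>1$. For $c=1+\varepsilon$, depth first search finds a path of length $\ell\le\varepsilon^2n/5$ with $O(\ell/(p\varepsilon))$ queries \cite{KS}. Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV}, whose paper is our starting point, asked when a structure with $m$ edges can be found with about $m/p$ queries, the trivial minimum. They showed that for paths the factor $1/\varepsilon$ is necessary up to a logarithm, which Ir\v si\v c, Portier and Versteegen \cite{IPV} later removed.

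For other trees, Fernandez de la Vega \cite{FV} showed that a given tree of linear size appears if $c$ is a large multiple of its maximum degree. Friedman and Pippenger \cite{FP} gave an expansion condition that yields all such trees at once. Alon, Krivelevich and Sudakov \cite{AKS07} treated nearly spanning trees, and Gir\~ao and Hurley \cite{GH} induced ones. All these results need $c$ to be large, and they do not distinguish between trees of the same maximum degree. Counting copies does not reveal the threshold either. The expected number of complete binary trees of order $o(n)$ is large once $c>\sqrt2$, whereas, as we shall see, large ones appear only at $c\approx3.35$.

There is a natural local obstruction. Let $\X_c$ be the Galton--Watson tree with Poisson$(c)$ offspring. For rooted trees write $S\preceq H$ if $S$ embeds into $H$ with the root sent to the root. Root $T$ arbitrarily, let the \emph{branch} $T_v$ consist of $v$ and its descendants, and put
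\[q_c(T)=\min_{v\in T}\Pr[T_v\preceq\X_c].\]
Some branch of $T$ can then be rooted at no more than about $q_c(T)n$ vertices of $G$. Our first theorem is a converse. It holds for trees of linear size, although $G$ resembles $\X_c$ only up to depth $O(\log n)$.

\begin{theorem}\label{t:linear}
For all $0<c<c'$ and $q\in(0,1)$ there is $\delta>0$ such that whp $G\sim\GG(n,c'/n)$ contains, as an induced subgraph, every rooted tree $T$ with $q_c(T)\ge q$ and $|T|\le\delta n$.
\end{theorem}

No regularity is required of $T$. When there is some, we get explicit thresholds. Call an infinite, locally finite rooted tree $\TT$ \emph{periodic} if it has finitely many branches up to isomorphism, and let $c(\TT)=\inf\{c:\Pr[\TT\preceq\X_c]>0\}$.

\begin{corollary}
Let $\TT$ be periodic. If $c>c(\TT)$, then for some $\delta>0$ whp $\GG(n,c/n)$ contains all subtrees of $\TT$ with at most $\delta n$ vertices. If $c<c(\TT)$, then whp it misses a subtree with $O(\log n)$ vertices.
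\end{corollary}

The threshold is $1$ for the ray, which is the theorem of \cite{AKS81}. It is $e/(e-1)$ for the comb with infinite teeth, and it solves $c\Pr[\mathrm{Po}(c)\ge k]=1$ for the caterpillar with $k$ leaves at each vertex of the spine. For the $(\Delta-1)$-ary tree it is the $\Delta$-core threshold of Pittel, Spencer and Wormald \cite{PSW}.

For smaller trees we can allow rare branches as well, and then we obtain the threshold of every tree.

\begin{theorem}\label{t:every}
Fix $\Delta$ and $\varepsilon>0$. Let $T=T(n)$ be any rooted tree with maximum degree at most $\Delta$ and $2\le|T|\le n^{o(1)}$, and let $c(T,n)$ be the solution of $q_c(T)=1/n$. Then $\GG(n,p)$ whp contains $T$ if $np\ge c(T,n)+\varepsilon$, and whp does not if $np\le c(T,n)-\varepsilon$.
\end{theorem}

Next we return to queries. For all the trees of Theorem~\ref{t:linear}, the trivial lower bound has the right order.

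\begin{theorem}\label{t:query}
For all $0<c<c'$ and $q,\tau\in(0,1)$ there is $C$ such that the following holds. If $q_c(T)\ge q$, $|T|\le n/C$ and $p\ge c'/n$, then some adaptive algorithm finds a copy of $T$ in $\GG(n,p)$ with probability at least $1-\tau$, using at most $C|T|/p$ queries.
\end{theorem}

By \cite{FKSV}, the constant $C$ cannot be absolute, even for paths.

Theorems~\ref{t:linear} and~\ref{t:query} rest on a statement about Galton--Watson trees. It provides local tests which, once passed, can almost certainly be passed again further down. Fix an integer $L$. The \emph{joints} of $T$ are its vertices of depth divisible by $L$. The \emph{block} $B_v$ of a joint $v$ is $T_v$ truncated at depth $L$, and its \emph{feet} are its vertices of depth exactly $L$. A \emph{system} $\cP$ assigns to each joint $v$ a property $\cP_v$ of rooted trees. A \emph{$\cP$-copy} of $B_v$ in a rooted tree $H$ is a root-preserving embedding $\phi$ with $H_{\phi(w)}\in\cP_w$ for every foot $w$. Finally, $\Phi(\cP)_v$ is the property of containing a $\cP$-copy of $B_v$, and of still containing one after any single vertex of depth $L$ is deleted. Thus $\Phi$ is a monotone operator on systems.

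\begin{theorem}\label{t:key}
For all $0<c<c'$ and $q\in(0,1)$ there is $L$ with the following property. For every finite $T$ with $q_c(T)\ge q$ and every $R\ge1$ there is a system $\cS$, depending only on the first $(R+1)L$ generations, such that for every joint $v$:
\begin{enumerate}[(a)]
\item $\Pr[\X_{c'}\in\cS_v]\ge q/4$;
\item given any outcome of the first $(R+1)L$ generations that lies in $\cS_v$, we have $\X_{c'}\in\Phi^R(\cS)_v$ with probability at least $1-2^{-2^R}$.
\end{enumerate}
\end{theorem}

The closest earlier work is Riordan's branching process proof of the core theorem \cite{R}. From it we take the use of copies that survive one deletion, and the repeated squaring of the error. There all branches are isomorphic. Our main difficulty is that $T$ has unboundedly many different branches competing for the same vertices, and we overcome it by an interpolation in the style of Aizenman and Grimmett \cite{AG}. For paths and complete trees, the comparison with $\X_c$ was also used by Massouli\'e, Stephan and Towsley \cite{MST} in work on planted trees.

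Section~\ref{s:aux} collects our tools. Theorems~\ref{t:linear}, \ref{t:every} and~\ref{t:query} are proved in Sections~\ref{s:linear}, \ref{s:every} and~\ref{s:query}, the first and third assuming Theorem~\ref{t:key}. That theorem is proved in Section~\ref{s:key}, and Section~\ref{s:end} contains open problems.

\medskip
\textbf{Notation.} We write $|T|$ for the number of vertices of $T$, and $e(W)$ for the number of edges spanned by a vertex set $W$. The first $r$ generations of a rooted tree form its truncation at depth $r$. If $q_c(T)\ge q$, then by Markov's inequality no vertex of $T$ has more than $D=\lceil c/q\rceil$ children. We keep this meaning of $D$ in Sections~\ref{s:query} and~\ref{s:key}.

\section{Auxiliary Lemmas}\label{s:aux}

\subsection{Probabilistic inequalities}

The first two lemmas follow from \cite[Theorem 7.4.3]{AS} and \cite[Theorem 2.38]{Gr}, respectively.

\begin{lemma}\label{l:mart}
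If $Y$ is a function of $G\sim\GG(n,p)$ that changes by at most $1$ when one edge is changed, then $\Pr[|Y-\EE Y|>a\sqrt{n^2p}]\le2e^{-a^2/4}$ for $0<a<2\sqrt{n^2p}$.
\end{lemma}

\begin{lemma}\label{l:power}
Let $F(s)$ be the probability that an $s$-random subset of a finite set has a given increasing property. If $F(\beta)\le\beta^3$ for some $\beta\in(0,1)$, then $F(s)\le s^3$ for all $s\le\beta$.
\end{lemma}

The next lemma is a form of the Moore--Shannon inequality.

\begin{lemma}\label{l:odds}
Let $Z=(Z_1,\dots,Z_m)$ have independent coordinates. For $A\subseteq[m]$, let $f(Z,A)\in\{0,1\}$ be increasing in $A$ and depend on $Z$ only through $(Z_y)_{y\in A}$. Let $F(s)=\EE f(Z,A)$ for an independent $s$-random set $A$. If $F(1)<1$, then for $0<\theta<1$,
\[\frac{F(\theta)}{1-F(\theta)}\le\theta\,\frac{F(1)}{1-F(1)}.\]
\end{lemma}

\begin{proof}
By Russo's formula and the Efron--Stein inequality,
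\[sF'(s)=\sum_y\EE\big(f(Z,A)-f(Z,A\setminus\{y\})\big)^2\ge F(s)(1-F(s)).\]
Now integrate from $\theta$ to $1$.
\end{proof}

We shall often use the following comparison, proved by McDiarmid's method of replacing one coordinate at a time \cite{McD}. Let $\mathcal F$ be a family of injections from subsets of a finite set $I$ into $[m]$. A sequence $S_1,\dots,S_m\subseteq I$ \emph{supports} $\mathcal F$ if some $f\in\mathcal F$ satisfies $w\in S_{f(w)}$ for all $w$ in its domain. Usually $S_y$ will be the set of vertices of $T$ that may be placed at $y$.

\begin{lemma}\label{l:replace}
Let $S_1,\dots,S_m$ be independent random sets, and let $S'_1,\dots,S'_m$ satisfy
\[\Pr[S'_y\cap N\ne\emptyset\mid S'_1,\dots,S'_{y-1}]\ge\Pr[S_y\cap N\ne\emptyset]\]
for all $y$ and $N\subseteq I$. Then $(S'_y)$ is at least as likely to support $\mathcal F$ as $(S_y)$.
\end{lemma}

\begin{proof}
Take the two sequences independent, and condition on $S'_1,\dots,S'_{y-1},S_{y+1},\dots,S_m$. Each $f$ uses $y$ at most once. So either this mixed sequence supports $\mathcal F$ whatever its $y$th term is, or it does so exactly when that term meets a certain set $N$. Hence replacing $S_y$ by $S'_y$ does not decrease the probability.
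\end{proof}

\subsection{Galton--Watson trees}

Let $S$ be a rooted tree with $k\ge1$ edges and $\ell$ leaves. The expected number of root-preserving embeddings of $S$ into $\X_c$ is $c^k$, and the branches at the images of the leaves are independent copies of $\X_c$. So if each leaf is assigned a property of probability at most $\zeta$, then
\begin{equation}\label{e:first}
\Pr[\text{some embedding gives every leaf its property}]\le c^k\zeta^\ell.
\end{equation}
The same holds when the vertices of $\X_c$ carry i.i.d.\ marks.

\begin{lemma}\label{l:dom}
Let $c<c'$ and let $n$ be large. For every rooted tree $S$, a given vertex of $\GG(n,c/n)$ is the root of a copy of $S$ with probability at most $\Pr[S\preceq\X_{c'}]$.
\end{lemma}

\begin{proof}
Let $I$ be the set of nontrivial paths in $K_n$ starting at the vertex. Each copy of $S$ defines an injection, which sends its paths from the root to their last edges. For an edge $y$, let $S_y=I$ if $y$ is present and $S_y=\emptyset$ otherwise. Let the $S'_y$ be independent $(c/n)$-random subsets of $I$. Lemma~\ref{l:replace} bounds our probability by the corresponding one for independent percolation on the tree of paths. Its offspring numbers are dominated by Poisson$(c')$.
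\end{proof}

\begin{lemma}\label{l:boost}
For all $\Delta$ and $0<a<b$ there is $\gamma>0$ such that the following holds. If $S$ is a finite rooted tree with maximum degree at most $\Delta$, then $g(c)=-\ln\Pr[S\preceq\X_c]$ satisfies $g(c')\le e^{-\gamma(c'-c)}g(c)$ for $a\le c\le c'\le b$.
\end{lemma}

\begin{proof}
Build $\X_c$ from independent Poisson offspring numbers $\xi_x$, indexed by finite sequences of positive integers. For $j\ge1$, let $a_{x,j}$ be the probability that $S\preceq\X_c$ holds when $\xi_x$ is reset to $j$, but not when it is reset to $j-1$. Put $P=\Pr[S\preceq\X_c]$ and $\pi_j=\Pr[\xi_x\ge j]$. Russo's formula and subadditivity of entropy \cite[Chapter 4]{BLM} give
\[\frac{dP}{dc}\ge\sum_{x,j}a_{x,j}\Pr[\xi_x=j-1],\qquad P\ln\frac1P\le\sum_{x,j}a_{x,j}\,\pi_j\ln\frac1{\pi_j}.\]
A copy that needs the $j$th child of $x$ uses at most $\Delta-1$ other children. By symmetry, $a_{x,j}\le\binom{j-1}{\Delta-1}a_{x,\Delta}$ for $j>\Delta$. So the second sum is $O(\sum_x\sum_{j\le\Delta}a_{x,j})$, which is at most a constant times the first. Hence $g'\le-\gamma g$.
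\end{proof}

\subsection{Properties of random graphs}

Let $x$ be a vertex, and let $u$ be a neighbour of $x$ or the dummy symbol $*$. Write $H(u,x)$ for the rooted tree of non-backtracking walks from $x$ whose first step is not to $u$.

\begin{lemma}\label{l:gnp}
Let $G\sim\GG(n,c'/n)$, and fix $\alpha,\sigma>0$ and $r$. There is $\xi>0$ such that whp:
\begin{enumerate}[(a)]
\item every set $W$ with $|W|\le\xi n$ has $e(W)\le(1+\alpha/2)|W|$;
\item every such set has fewer than $\sigma n$ vertices within distance $r$;
\item only $o(n)$ vertices have a cycle spanned by their ball of radius $r$.
\end{enumerate}
Moreover, the first $O(\log\log n)$ generations of $H(*,x)$, and those of $H(u,x)$ given $ux\in G$, are at total variation distance $o(1)$ from those of $\X_{c'}$.
\end{lemma}

\begin{proof}
These facts are standard. The expected number of $s$-sets violating (a) is at most $(O(1)(s/n)^{\alpha/2})^s$. For (b), whp $\sum_x(\deg x+1)^2=O(n)$, so by Cauchy--Schwarz $O(\sqrt{n|W|})$ vertices lie within distance one of $W$. Apply this $r$ times. Part (c) is a first moment count. For the last statement, breadth first search whp meets only $(\log n)^{O(1)}$ vertices and closes no cycle.
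\end{proof}

\section{Proof of Theorem \ref{t:linear}}\label{s:linear}

Theorem~\ref{t:key} will let us map $T$ into $G$ block by block, in a locally injective way. To make the map injective, we cut all cycles before the tree reaches them.

Fix $L$ and put $k=4L$ and $\alpha=1/(20k)$. A \emph{position} is a pair $(u,x)$, where $x$ is a vertex and $u$ is a vertex or $*$. Suppose that each joint $v$ has a set $E_v$ of positions. A \emph{placement} of $B_v$ at $(u,x)$ is an embedding $\phi$ of $B_v$ into $G-u$ such that $\phi(v)=x$ and $(\phi(w^-),\phi(w))\in E_w$ for every foot $w$, where $w^-$ is the parent of $w$. The sets $E_v$ form a \emph{scheme with exceptional set $X$} if, whenever $(u,x)\in E_v$ and $x\notin X$, for every vertex $y$ there is a placement of $B_v$ at $(u,x)$ that sends no foot to $y$. A \emph{start} is a vertex $x$ such that $(*,x)$ belongs to the set of the root of $T$.

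\begin{lemma}\label{l:cut}
Let $W,Q\subseteq W'$ be vertex sets with $|Q|\le1$. Suppose that $W$ contains all cycles of length at most $1/\alpha$, and that $e(W\cup Y)-e(W)\le(1+\alpha)|Y|$ for all $Y\subseteq W'\setminus W$. Then there is $F\subseteq W'\setminus W$ that meets every cycle of $G[W']$ not contained in $W$, and whose vertices are at distance more than $k$ in $G[W']$ from each other and from $W\cup Q$.
\end{lemma}

\begin{proof}
We use induction on the size of $Y=W'\setminus W$, the case $Y=\emptyset$ being trivial. Degrees are taken in $G[W']$. If some $y\in Y$ has degree at most one, delete it and apply induction. If it was in $Q$, replace it there by its neighbour, if it has one.

Otherwise all degrees in $Y$ are at least two, and
\[\sum_{y\in Y}(\deg y-2)+e(Y,W)\le2\alpha|Y|.\]
So the set $Y_2$ of vertices of degree two in $Y$ has size at least $(1-2\alpha)|Y|$, and at most $6\alpha|Y|$ edges leave it. Either $G[Y_2]$ has a cycle, necessarily longer than $1/\alpha$, or it consists of at most $3\alpha|Y|$ paths. In both cases it has a path on $5k$ vertices, and thus a path $P$ on $2k+1$ vertices avoiding $Q$. Apply induction to $W'\setminus P$ and add the middle vertex of $P$ to $F$. This works because a cycle, or a path with both ends outside $P$, contains all of $P$ if it meets $P$.
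\end{proof}

The next proof uses the closure associated with a Hrushovski predimension \cite{H}. The idea of dealing with obstacles ahead of the growing tree also underlies \cite{GH}.

\begin{lemma}\label{l:embed}
Suppose that $G$ has a scheme for $T$ whose exceptional set $X$ contains all cycles of length at most $1/\alpha$, and that $|X|+|T|\le\alpha M/8$. Suppose also that every set $W$ of at most $M$ vertices has $e(W)\le(1+\alpha/2)|W|$ and is at distance more than $L$ from some start. Then $G$ contains an induced copy of $T$.
\end{lemma}

\begin{proof}
Let $\rho(W)=(1+\alpha)|W|-e(W)$. A \emph{closure} of a set is a superset that minimises $\rho$ among all supersets of size at most $M$. Adding a vertex increases $\rho$ by at most $2$. We shall begin with $X$, add at most $|T|$ vertices, and take closures along the way. As $\rho(W)\ge\alpha|W|/2$, all these closures have size at most $M/2$.

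A \emph{bridge} of a set $W\supseteq X$ is a non-backtracking walk of length between $2$ and $k$ with its ends in $W$ and its inner vertices outside $W$. It is a path, since all short cycles lie in $X$. Our closures have no bridges, because adding the inner vertices of a bridge would decrease $\rho$.

Let $W_0$ be a closure of $X$, and map the root to a start at distance more than $L$ from $W_0$. A joint is \emph{pending} if it has been mapped but its block has not been processed. Beginning with $W=Z=W_0$, we maintain a closure $W$ and a set $W_0\subseteq Z\subseteq W$ such that:
\begin{enumerate}[(i)]
\item $G[W\setminus Z]$ is a forest containing the images of all processed blocks;
\item each vertex of $Z\setminus W_0$ is at distance more than $k$ from the rest of $Z$;
\item each pending joint $v$ has its position in $E_v$, and $B_v$ has a placement there that avoids $Z$.
\end{enumerate}
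Since $W_0$ has no bridge, (ii) shows that $Z$ has none.

Let $v$ be pending, at position $(u,x)$. Consider the non-backtracking walks from $x$ of length at most $2L$ whose first step is not to $u$ and which meet $Z$ exactly in their last vertex. There is at most one, since two of them, followed from the point where they separate, would form a bridge of $Z$. If there is such a walk and it is longer than $L$, choose a placement of $B_v$ that sends no foot to the vertex reached after $L$ steps. This placement avoids $Z$, as there is no shorter walk. In all other cases choose the placement given by (iii).

The images of the feet lie outside $X$, so their blocks have placements. All these placements avoid $Z$. Indeed, one that met $Z$ would give a walk as above, longer than $L$, which is at the image of a foot after $L$ steps. We have excluded this.

Let $W'$ be a closure of the union of $W$ and the image of $B_v$. As $W$ is a closure, Lemma~\ref{l:cut} applies with $Q=\{x\}$ and gives a set $F$. Replace $W$ by $W'$ and $Z$ by $Z\cup F$. The distance bounds of that lemma hold in $G$, since $W'$ has no bridge. Hence (ii) persists. The chosen placement and those needed for (iii) lie within distance $2L$ of $x$ or of the old $W$, so they avoid $F$. Thus (i) and (iii) persist too.

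In the end we have a locally injective homomorphism from $T$ into an induced forest. Such a map is an induced embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Take $L$ from Theorem~\ref{t:key}. Take $\xi$ from Lemma~\ref{l:gnp} with $r=L$ and $\sigma=q/8$, and put $M=\xi n$. By the same lemma there is $0<\xi'<\min\{c',\alpha\xi/32\}$ such that whp every set of at most $2\xi'n$ vertices has at most $\alpha M/32$ vertices within distance $L$.

Fix $T$ with $q_c(T)\ge q$ and $|T|\le n$. Take $\cS$ from Theorem~\ref{t:key} with $R=\lceil\log_2\log_2n\rceil+1$, and let $\cW_v=\bigcup_{0\le j<R}\Phi^j(\cS)_v$. By monotonicity, $\Phi(\cW)_v$ contains $\Phi^j(\cS)_v$ for $1\le j\le R$. Hence
\begin{equation}\label{e:closed}
\Pr\Big[\X_{c'}\in\bigcup_v\big(\cW_v\setminus\Phi(\cW)_v\big)\Big]\le\sum_v\Pr\big[\X_{c'}\in\cS_v\setminus\Phi^R(\cS)_v\big]\le\frac1n.
\end{equation}
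All these properties depend on $O(\log\log n)$ generations.

Let $E_v$ consist of the positions with $H(u,x)\in\cW_v$. Put $x$ into $X$ if its ball of radius $L$ spans a cycle, or if some $H(u,x)$ lies in the union in \eqref{e:closed}. At any other $x$, placements are the same as $\cW$-copies, so we have a scheme. By Lemma~\ref{l:gnp}, whp $|X|=o(n)$, and the expected number of starts is at least $(q/4-o(1))n$, uniformly in $T$.

Let $\mathcal Q_T$ be the family of graphs on $[n]$ that have a scheme for $T$ with at most $\xi'n$ exceptional vertices and at least $qn/8$ starts. We have shown that $\Pr[G\in\mathcal Q_T]\ge q/10$ for large $n$. Let $Y$ be the least number of edge changes that take $G$ into $\mathcal Q_T$. Lemma~\ref{l:mart} gives first $\EE Y=O(\sqrt n)$, and then
\[\Pr[Y>\xi'n]\le2\exp\big(-\xi'^2n/(16c')\big).\]
There are at most $4^{\delta n}$ rooted trees on at most $\delta n$ vertices. So for a small $\delta<\xi'$, whp $Y\le\xi'n$ for all the trees in the theorem at once.

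Given such a tree, take a nearest $G'\in\mathcal Q_T$ and its scheme. Add to the exceptional set all vertices within distance $L$ in $G$ of an end of a changed edge, and all vertices on cycles of $G$ of length at most $1/\alpha$. At the remaining vertices $G$ and $G'$ have the same placements. So we have a scheme in $G$, and Lemma~\ref{l:embed} applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $\TT$ embeds into $\X_c$ with positive probability, then so does each of its finitely many branches. So the first assertion follows from Theorem~\ref{t:linear}.

Let $c<c_1<c_2<c(\TT)$. By Lemma~\ref{l:dom}, it suffices to find for every $m$ a subtree $S$ with $O(m)$ vertices and $\Pr[S\preceq\X_{c_1}]\le e^{-\Omega(m)}$. Call $v$ \emph{dead} if $\Pr[\TT_v\preceq\X_{c_2}]=0$. The dead vertices form a subtree containing the root, in which every vertex has a child. By K\"onig's lemma, the embedding probability of an infinite tree is the limit of those of its truncations.

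Suppose first that every dead vertex has two incomparable dead descendants. By periodicity they can be found within a bounded distance, so there is a subtree with $O(m)$ edges and $m$ leaves, all dead. Attach to each leaf its branch, truncated at a large constant depth. By \eqref{e:first}, the resulting tree is as required.

Otherwise the dead descendants of some vertex form a ray $v_0,v_1,\dots$. After dropping an initial segment, the branches along this ray repeat with some period $r$. Let $A_i$ be $\TT_{v_i}$ with $\TT_{v_{i+1}}$ removed, and let $s_i=\Pr[A_i\preceq\X_{c_2}]$. Let $f_{i,j}>0$ be the probability that the first $j$ generations of $\TT_{v_i}$ embed into $\X_{c_2}$, so that $f_{i,j}\to0$ as $j\to\infty$. Split the children of the root of $\X_{c_2}$ according to whether their branches contain the first $j$ generations of $\TT_{v_{i+1}}$. The two classes are independent, so
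\[f_{i,j+1}\ge(1-e^{-c_2f_{i+1,j}})(s_i-c_2f_{i+1,j}).\]
Thus $f_{0,j}\ge f_{0,j+r}\ge(\prod_{i<r}c_2s_i-o(1))f_{0,j}$, and therefore $\prod_{i<r}c_1s_i<1$. This remains true when the $A_i$ are truncated at a large constant depth and the $s_i$ are changed accordingly. Let $S$ be the path $v_0\dots v_{mr}$ with the truncated $A_i$, $i<mr$, attached. Counting the possible images of the path gives $\Pr[S\preceq\X_{c_1}]\le(\prod_{i<r}c_1s_i)^m$.
\end{proof}

The last paragraph also shows that a ray with a rooted tree $A$ glued to every vertex has threshold $\inf\{c:c\Pr[A\preceq\X_c]>1\}$. This gives the stated values for combs and caterpillars.

\section{Proof of Theorem \ref{t:every}}\label{s:every}

Rare branches call for a different argument. A newly added vertex has uniformly random neighbours, so it obeys the Galton--Watson recursion. By symmetry, what holds for many new vertices must hold for many of all the vertices.

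\begin{lemma}\label{l:rare}
Let $0<c<c'$ be fixed. If $|T|^2\ln^3n\le q_c(T)\,n$, then whp $\GG(n,c'/n)$ contains $T$.
\end{lemma}

\begin{proof}
Put $q=q_c(T)$ and $\theta=(c/c')^{1/4}$. Let $h$ be the height of $T$, and let $V_d$ be its set of vertices of depth $d$. For a nonempty $N\subseteq V_d$ let
\[\mu(N)=\Pr[T_v\preceq\X_c\text{ for some }v\in N]\ge q.\]
An \emph{$N$-root} of a graph is a vertex at which a copy of some $T_v$, $v\in N$, is rooted. A graph is \emph{$N$-poor} if it has fewer than $\theta^4\mu(N)n$ such vertices. Subgraphs of $N$-poor graphs are $N$-poor.

Let $G_m=G[\{1,\dots,m\}]$, and let $b_d(m)$ be the maximum over $N\subseteq V_d$ of the probability that $G_m$ is $N$-poor. With $A=\exp(2|T|\ln^2n)$, we show that for a constant $\kappa>0$,
\begin{equation}\label{e:poor}
b_d(m)\le A^{h-d}e^{-\kappa q(m-\theta n)}\qquad(0\le m\le n).
\end{equation}
The case $d=0$, $m=n$ proves the lemma. We use downward induction on $d$. For $d=h$ every vertex is an $N$-root, and \eqref{e:poor} is clear.

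Let $d<h$, fix $N\subseteq V_d$, and put $s=\lfloor|T|\ln n\rfloor$. For $m\ge\theta n$, call $G_m$ \emph{sturdy} if deleting at most $s$ vertices cannot make it $N'$-poor for any $N'\subseteq V_{d+1}$. It fails to be sturdy with probability at most $2^{|T|}n^sb_{d+1}(m-s)$.

\begin{claim}
Given a sturdy $G_m$, a vertex $z>m$ is an $N$-root of $G[\{1,\dots,m,z\}]$ with probability at least $\theta\mu(N)$.
\end{claim}

To see this, sample a Poisson$(c')$ number of independent uniform points $x_1,x_2,\dots$ of $[n]$. We may couple them so that those in $[m]$ are neighbours of $z$. There are more than $\ln n$ points with probability $o(1/n)=o(q)$, so condition on their number and suppose that there are not.

In turn, let $S'_i$ be the set of $w\in V_{d+1}$ such that $G_m$ has a copy of $T_w$ rooted at $x_i$ and avoiding all copies reserved for earlier points. Reserve one such copy for each $w\in S'_i$, which uses at most $|T|$ vertices. By sturdiness, given the past, $S'_i$ meets any $N'$ with probability at least $\theta^4\mu(N')$.

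For comparison, let $S_i$ be $\{w\in V_{d+1}:T_w\preceq\X_c\}$, for a new copy of $\X_c$, with probability $\theta^4=c/c'$, and let it be empty otherwise. Let $\mathcal F$ consist of all injections whose domain is the set of children of some $v\in N$. Without the conditioning, $(S_i)$ supports $\mathcal F$ with probability exactly $\mu(N)$. If $(S'_i)$ supports $\mathcal F$, then $z$ is an $N$-root. The claim follows from Lemma~\ref{l:replace}.

Let $t=\lceil K/q\rceil$ for a large constant $K$, and let $\theta n\le m\le n-t$. Let $Y$ count the $N$-roots of $G_{m+t}$ among its last $t$ vertices. Given a sturdy $G_m$, the events in the claim are independent. By Chernoff's bound, $Y<\theta^2\mu(N)t$ then has probability at most $(1-\theta)/4$. On the other hand, given that $G_{m+t}$ is $N$-poor, symmetry yields $\EE Y\le\theta^3\mu(N)t$. By Markov's inequality, $Y<\theta^2\mu(N)t$ then has probability at least $1-\theta$. Since $G_m$ is $N$-poor whenever $G_{m+t}$ is, we obtain
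\[b_d(m+t)\le\frac{2^{|T|}n^s}{1-\theta}\,b_{d+1}(m-s)+\frac14\,b_d(m).\]

Choose $\kappa=\ln2/(K+1)$, so that $e^{\kappa qt}\le2$. Then \eqref{e:poor} is trivial for $m<\theta n+t$. For large $n$ we have $2^{|T|}n^se^{\kappa s}\le(1-\theta)A/4$. So the last display carries \eqref{e:poor} from $m$ to $m+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:every}]
If $\Pr[\mathrm{Po}(b/2)\ge\Delta]\ge1/2$, then $q_b(T)\ge1/2$ by induction on the height. So $c(T,n)$ is bounded, and by passing to subsequences we may assume that it tends to some $c_0$.

For large $n$ we have $q_{c_0+\varepsilon/4}(T)\ge1/n$. By Lemma~\ref{l:boost}, $q_{c_0+\varepsilon/2}(T)\ge n^{-1+\Omega(1)}$. Now apply Lemma~\ref{l:rare} with $c'=c_0+3\varepsilon/4$.

For the converse we may assume $c_0\ge\varepsilon$. Then $q_{c_0-\varepsilon/4}(T)\le1/n$, so $q_{c_0-\varepsilon/2}(T)\le n^{-1-\Omega(1)}$. By Lemma~\ref{l:dom}, some branch of $T$ is whp absent when $np\le c_0-3\varepsilon/4$.
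\end{proof}

\section{Proof of Theorem \ref{t:query}}\label{s:query}

Fix $c<c_1<c'$. We first search for $T$ in $H=\X_{c_1}$, where \emph{exposing} a vertex reveals its children. Apply Theorem~\ref{t:key} to $c$ and $c_1$, with $R$ a large constant, and put
\[\Lambda=RL,\qquad F=D^\Lambda,\qquad\eta=2\cdot2^{-2^R},\qquad\lambda=4F^2\eta.\]
As $R$ grows, $\lambda$ becomes smaller than any fixed power of $1/(2F)$. In the rest of this section joints, blocks and feet are defined with $\Lambda$ in place of $L$. Thus a block has at most $F$ feet.

Let $M$ be a large constant. For a vertex $x$ of $H$ and a joint $v$, call $(x,v)$ \emph{promising} if $H_x\in\cS_v$ and no vertex has more than $M$ children within the first $\Lambda+L$ generations of $H_x$. This has probability at least $q/5$. Given these generations, for a promising pair the following holds with probability at least $1-\eta$:
\begin{quote}
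$(\star)$ No vertex has more than $M$ children within the first $2\Lambda+L$ generations of $H_x$. There is a copy of $B_v$ in $H_x$ in which every foot forms a promising pair with its image, and no vertex of depth $\Lambda$ lies in all such copies.
\end{quote}
This follows from Theorem~\ref{t:key}(b), since $M^{2\Lambda+L}\Pr[\mathrm{Po}(c_1)>M]\to0$ as $M\to\infty$.

\medskip\noindent\textbf{The algorithm.}
An \emph{attempt} at a promising pair $(x,v)$ proceeds in stages. We call $x$ its \emph{host}. All choices are made by a fixed rule from the first $2\Lambda+L$ generations of $H_x$.
\begin{itemize}
\item In stage $0$, expose these generations, and fail as soon as $(\star)$ is seen to be false. Otherwise choose a copy as in $(\star)$.
\item In stage $t\ge1$, run stage $t-1$ of the sub-attempts at the feet of the current copy, creating them if $t=1$. The first time that a sub-attempt fails, \emph{switch}: abandon all sub-attempts and their descendants, choose a copy avoiding the host of the failed one, and run new sub-attempts at its feet through stages $0,\dots,t-1$. If a sub-attempt fails after the switch, then fail.
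\end{itemize}
We expose new independent trees until the root of one is promising for the root of $T$, and run an attempt there. If it survives to stage $|T|$, then the current copies form an embedding of $T$.

\medskip\noindent\textbf{Failures.}
We claim that, given the first $\Lambda+L$ generations below its host, an attempt fails at a stage $\ge t$ with probability at most $e_t=2\eta\lambda^t$. We use induction on the height of $T_v$. A failure at a stage $\ge t+1$ requires two sub-attempts with different hosts to fail, one of them at a stage $\ge t$. There are at most $F^2$ choices for this pair, and given stage $0$ the two are independent. So the probability is at most $2F^2e_0e_t=e_{t+1}$. Likewise the total probability of failure is at most $\eta+F^2e_0^2\le e_0$. This proves the claim.

In particular, the algorithm succeeds with probability at least $1-2\eta\ge1-\tau/2$. Also, given its stage $0$, an attempt switches at stage $t$ with probability at most $Fe_{t-1}\le\lambda^t$.

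\medskip\noindent\textbf{Cost.}
Stage $0$ of an attempt determines at most $F(F+1)$ potential sub-attempts, namely those of the first copy and of its possible replacements. A \emph{chain} is a sequence $A_0,\dots,A_j$, $j\ge1$, in which each term is a potential sub-attempt of the previous one. Let $t_i$ be the stage at which $A_i$ would switch if it were never abandoned, with $t_i=0$ if it would not. The chain is \emph{covered} if the integer intervals $(i,i+t_i]$, $i<j$, cover $\{1,\dots,j\}$. Taking alternate members of a minimal cover, we then find disjoint intervals of total length at least $j/2$.

Condition on the first $\Lambda+L$ generations below the host of $A_0$, and specify a chain by the indices of its successive terms. Let $\mathcal H_i$ denote the first $(i+2)\Lambda+L$ generations. For $t\ge1$, the event $t_i=t$ is determined by $\mathcal H_{i+t}$ and has probability at most $\lambda^t$ given $\mathcal H_i$. For disjoint intervals these bounds multiply. So the chain is covered with probability at most
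\[\lambda^{j/4}\Big(1+\sum_{t\ge1}\lambda^{t/2}\Big)^j\le(2\lambda^{1/4})^j.\]
For large $R$, the expected number of covered chains starting at $A_0$ is therefore at most $\sum_{j\ge1}(2F(F+1)\lambda^{1/4})^j\le1/2$.

Call an attempt \emph{fresh} if no earlier attempt had the same host. When a fresh attempt is created, exactly $\Lambda+L$ generations below its host are known, so the last bound applies to it.

Every abandoned attempt ends a covered chain that starts at a fresh attempt. Indeed, it was abandoned by the switch of an ancestor $A$. In stage $t$ of $A$ its descendants reach at most $t$ levels down, so this switch covers the levels between the two. If $A$ is not fresh, take an earlier attempt with the same host, and let $A'$ be their last common ancestor. The sub-attempts of $A'$ leading to them are distinct and have the same host. So $A'$ switched after the earlier attempt was created, and this switch covers the levels from $A'$ down to $A$. Repeat with $A'$. The process stops because the attempt at the root is fresh.

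Let $Y$ be the total number of attempts, which is bounded in terms of $T$. At most one attempt per joint is never abandoned, and distinct abandoned attempts give distinct chains. Hence $\EE Y\le|T|+\EE Y/2$, that is, $\EE Y\le2|T|$. Each stage $0$ exposes $O(1)$ vertices. So the search discovers $O(|T|)$ vertices in expectation.

\medskip\noindent\textbf{Simulation in $\GG(n,p)$.}
Give each pair an exponential variable of mean one, the pair being an edge if this variable is at most $p'=-\ln(1-p)\ge p$. After a positive answer, the algorithm can sample the variable by itself. To expose $x$, query pairs joining $x$ to undiscovered vertices one by one. Each time, advance a clock by the minimum of the variable and $p'$, and stop when the clock passes $c_1$. The edges found by time $c_1$ form a Poisson process of rate one, so they give $x$ exactly a Poisson$(c_1)$ number of children.

This takes one query per child and at most $c_1/p+1$ further queries, and no pair is queried twice. There are enough undiscovered vertices while fewer than $(1-c_1/c')n-1$ have been discovered. By Markov's inequality, for a suitable constant $C_0$ we may stop after $C_0|T|$ discoveries and lose probability at most $\tau/2$. Taking $C$ large proves the theorem.\qed

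\section{Proof of Theorem \ref{t:key}}\label{s:key}

Let $H=\X_{c'}$. The \emph{cap} of a rooted tree consists of its first $L$ generations. Put
\[\theta=(c/c')^{1/3},\qquad\beta=\frac{1-\theta}8,\qquad\eta=\frac\beta2,\qquad\omega_0=\frac{(1-\theta)q}2,\qquad\zeta=\frac{\theta^{L-1}}{\eta\beta^3},\]
and define $a>0$ by $\omega_0^a=\theta$. Choose $L$ so large that
\begin{equation}\label{e:L}
L\ge8/a,\qquad4^Dc'(2\zeta)^{a/4}\le1/2,\qquad8\zeta\ln(1/\omega_0)\le1,\qquad\zeta\le q/4.
\end{equation}

By \emph{$s$-deletion} we mean deleting each vertex of depth $L$ independently with probability $s$. For a system $\cP$, let $\Psi(\cP)_v$ consist of the trees in which some $\cP$-copy of $B_v$ survives $\beta$-deletion with probability at least $1-\beta^3$. Working upwards from the deepest joints, define systems $\cA$ and $\cK$ by
\[\cA_v=\big\{\Pr[H\in\Psi(\cK)_v\mid\text{cap}]\ge1-\eta\big\},\qquad\cK_v=\cA_v\cap\Psi(\cK)_v.\]
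Then $\cA_v$ depends only on the cap, and
\begin{equation}\label{e:predict}
\Pr[H\in\cK_v\mid\text{cap}]\ge1-\eta\quad\text{on }\cA_v.
\end{equation}
The main task is to show that imposing these conditions at every joint does not make $\cA_v$ unlikely.

Give every vertex $y$ of $H$ independent uniform marks $U_y,U'_y\in(0,1)$. For parameters $(s,\omega)$, call $y$ \emph{open} if $U_y\le s$ and \emph{exempt} if $U'_y\le\omega$. A root-preserving embedding $\phi$ of $T_v$ into $H$ is \emph{valid} if all its vertices other than the root are open, and for each joint $w\ne v$ of $T_v$ either $H_{\phi(w)}\in\cA_w$ or $\phi(w)$ is exempt. Let $E_v(s,\omega)$ be the event that there is a valid embedding. Since $\theta^3c'=c$,
\begin{equation}\label{e:start}
\Pr[E_v(\theta^3,1)]=\Pr[T_v\preceq\X_c]\ge q.
\end{equation}
We shall withdraw the exemptions gradually, while opening more vertices.

\begin{lemma}\label{l:cap}
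For every joint $v$ we have $\Pr[E_v(\theta,0)\setminus\cA_v]\le\zeta$.
\end{lemma}

\begin{proof}
Condition on a cap outside $\cA_v$. With probability at least $\eta\beta^3$, no $\cK$-copy of $B_v$ survives $\beta$-deletion. Condition for a moment also on the caps at all vertices of depth $L$. By \eqref{e:predict}, the inequality $(1-\beta)(1-\eta)\ge\theta$ and Lemma~\ref{l:replace}, a $\cK$-copy is at least as likely to survive $\beta$-deletion as an $\cA$-copy is to survive $(1-\theta)$-deletion. So, given only the first cap, the odds of an $\cA$-copy with open feet are at most $1/(\eta\beta^3)$.

Now require openness also at depths $L-1,L-2,\dots,1$, one depth at a time. Apply Lemma~\ref{l:odds} with the $Z_y$ describing everything below the vertices of that depth. Each step multiplies the odds by at most $\theta$. The final event contains $E_v(\theta,0)$.
\end{proof}

\begin{lemma}\label{l:main}
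Let $s(\omega)=\theta^3\omega^{-a}$, so that $s(\omega_0)=\theta^2$. For every set $N$ of joints of equal depth, every joint $v$ and every $\omega\in[\omega_0,1]$:
\begin{enumerate}[(i)]
\item $\Pr[\bigcup_{w\in N}E_w(\theta^2,\omega_0)\mid\text{\rm cap}]\le\Pr[\bigcup_{w\in N}E_w(\theta,0)\mid\text{\rm cap}]$;
\item $\Pr[E_v(\theta,0)\cap\cA_v]\ge q/2$;
\item $\Pr[E_v(s(\omega),\omega)\setminus\cA_v]\le2\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements for joints of depth $d$, assuming them for all deeper joints.

For (i), condition on the cap and on the marks at depths less than $L$. For $y$ of depth $L$, let $S_y$ be the set of joints $w$ of depth $d+L$ for which, under the parameters $(\theta^2,\omega_0)$, the following three things hold: $y$ is open, $H_y\in\cA_w$ or $y$ is exempt, and $E_w$ holds in $H_y$. Define $S'_y$ in the same way under $(\theta,0)$. For a nonempty set $N'$ of such joints let
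\[\mu=\Pr\Big[\bigcup_{w\in N'}\big(E_w(\theta,0)\cap\cA_w\big)\Big].\]
By (ii), $\mu\ge q/2$. Apply (i) in $H_y$ to the set of those $w\in N'$ for which the cap of $H_y$ lies in $\cA_w$. This gives
\[\Pr[S_y\cap N'\ne\emptyset]\le\theta^2(\mu+\omega_0)\le\theta^2(2-\theta)\mu\le\theta\mu=\Pr[S'_y\cap N'\ne\emptyset].\]
Raising $s$ from $\theta^2$ to $\theta$ can only help at depths less than $L$. So (i) follows from Lemma~\ref{l:replace}.

For (ii) and (iii), let $\mathcal C$ be an event depending only on the cap, and put $f(\omega)=\Pr[E_v(s(\omega),\omega)\cap\mathcal C]$. When a valid embedding exists, let $P$ count the vertices whose closing would destroy all valid embeddings. Let $Z$ be the set of vertices whose loss of exemption would do so. When none exists, put $P=0$ and $Z=\emptyset$. Russo's formula, applied conditionally on $H$, gives
\begin{equation}\label{e:russo}
\omega f'(\omega)=\EE\big[(|Z|-aP)\mathbf 1_{\mathcal C}\big]\le\EE(|Z|-aP)^+.
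\end{equation}

Suppose that $|Z|>aP$, and take a valid embedding $\phi$. Its image contains $Z$. Let $S$ be the subtree of $T_v$ spanned by $v$ and the joints in $\phi^{-1}(Z)$, and let $k\ge L$ be its number of edges. Every valid embedding uses $Z$, and hence all ancestors of vertices of $Z$. So $P\ge k$, and $ak<|Z|\le k$.

A joint that is not a leaf of $S$ has at least $L$ edges of $S$ in its own block, so there are at most $k/L\le ak/2$ such joints. Thus $S$ has more than $ak/2$ leaves. For each leaf $w$, the tree $H_{\phi(w)}$ satisfies $E_w(s(\omega),\omega)$. It does not lie in $\cA_w$, because $\phi$ needs the exemption. By (iii), this property has probability at most $2\zeta$.

There are at most $2^{D(k+1)}\le4^{Dk}$ choices for $S$. So \eqref{e:first} and \eqref{e:L} give
\[\EE(|Z|-aP)^+\le\sum_{k\ge L}k\,(4^Dc')^k(2\zeta)^{ak/2}\le(2\zeta)^{aL/4}\sum_{k\ge1}k2^{-k}\le8\zeta^2.\]
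Integrating \eqref{e:russo} and then using (i), we obtain
\[f(\omega)\le f(\omega_0)+\zeta\le\Pr[E_v(\theta,0)\cap\mathcal C]+\zeta.\]
Taking for $\mathcal C$ the complement of $\cA_v$ and using Lemma~\ref{l:cap} gives (iii). Taking for $\mathcal C$ the whole space and $\omega=1$, we get $\Pr[E_v(\theta,0)]\ge q-\zeta$ from \eqref{e:start}. By Lemma~\ref{l:cap}, the probability in (ii) is at least $q-2\zeta\ge q/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
The system $\Psi^j(\cA)$ depends on the first $(j+1)L$ generations. It contains $\cK$, because $\cK\subseteq\cA$, $\cK\subseteq\Psi(\cK)$ and $\Psi$ is monotone. Let $\cS=\Psi^R(\cA)$. By \eqref{e:predict} and Lemma~\ref{l:main}(ii), $\Pr[H\in\cS_v]\ge(1-\eta)q/2$. This proves (a).

Put $\eta_0=\eta$ and $\eta_{j+1}=8\eta_j^2$. Then $2\eta_j\le\beta$ and $8\eta_j\le2^{-2^j}$. We show that, given any outcome of the first $(j+1)L$ generations in $\Psi^j(\cA)_v$,
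\[\Pr[H\notin\Phi^j(\cS)_v]\le\eta_j.\]
The case $j=R$ is (b). The case $j=0$ follows from \eqref{e:predict}, as $\cK\subseteq\cS$.

For the step, condition on an outcome of the first $(j+2)L$ generations in $\Psi^{j+1}(\cA)_v$. Let $\pi$ be the probability that no $\Phi^j(\cS)$-copy of $B_v$ survives $\eta_j$-deletion. By induction, a vertex $y$ of depth $L$ with $H_y\in\Psi^j(\cA)_w$ survives and has $H_y\in\Phi^j(\cS)_w$ with probability at least $1-2\eta_j$. So by Lemma~\ref{l:replace}, $\pi$ is at most the probability that no $\Psi^j(\cA)$-copy survives $2\eta_j$-deletion. By the definition of $\Psi$ and Lemma~\ref{l:power}, $\pi\le(2\eta_j)^3$.

On the other hand, if $H\notin\Phi^{j+1}(\cS)_v$, then either there is no $\Phi^j(\cS)$-copy or one deletion destroys them all. Hence $\pi\ge\eta_j\Pr[H\notin\Phi^{j+1}(\cS)_v]$. This probability is therefore at most $8\eta_j^2$, as required.
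\end{proof}

\section{Concluding remarks}\label{s:end}

Our results cover all bounded degree trees with $n^{o(1)}$ vertices, and trees of up to linear size that have no rare branch. They do not give the threshold of a tree of polynomial size with rare branches. There multiplicities matter: if a branch of probability $q$ occurs $k$ times, then Lemma~\ref{l:dom} essentially forces $k=O(qn)$. This suggests a common strengthening of Lemma~\ref{l:rare} and of Theorem~\ref{t:linear} for a single tree.

\begin{ques}
Given $0<c<c'$, is there $\delta>0$ such that $\GG(n,c'/n)$ whp contains any given tree $T$ with $|T|\to\infty$ and $\sum_{v\in T}\Pr[T_v\preceq\X_c]^{-1}\le\delta n$?
\end{ques}

We have made no attempt to optimise $\delta$ and $C$. For paths at $c=1+\varepsilon$ their true orders are $\varepsilon^2$ and $1/\varepsilon$. It would be interesting to find them at $c=c(\TT)+\varepsilon$ for other periodic trees, and in particular to decide for which $\TT$ the number of queries per edge exceeds $1/p$ by an unbounded factor as $\varepsilon\to0$.

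\end{document}
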